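\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}

\title{Asymptotic stability of periodic solutions for nonsmooth differential equations: a short proof by the contraction principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Buic\u{a}, Llibre and Makarenkov that extends the second Bogolyubov theorem to Lipschitz systems $\dot x=\eps g(t,x,\eps)$. The substitution $x(t)=v+\sqrt\eps\,u(t)$ turns the periodic problem into a fixed point problem for a map whose contraction property can be read directly from the hypotheses. This one contraction gives the existence, uniqueness, convergence and asymptotic stability of the periodic solution. Neither a preliminary study of the Poincar\'e map, nor Gronwall's lemma, nor Brouwer's theorem is needed.
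\end{abstract}

\section{Introduction}

This paper concerns the $T$--periodic solutions of
\begin{equation}\label{sys}
\dot x=\eps g(t,x,\eps)
\end{equation}
for small $\eps>0$. Here $g$ is continuous, has period $T$ in $t$, and is Lipschitz in $x\in\R^k$. The solutions of interest branch from a zero $v_0$ of the averaging function
\begin{equation}\label{aver}
g_0(v)=\int_0^T g(\tau,v,0)\,d\tau .
\end{equation}

For $g$ of class $C^1$ the classical result is the second Bogolyubov theorem \cite{bog}: \emph{if the spectrum of $g_0'(v_0)$ lies in the open left half-plane and $\eps>0$ is small, then \eqref{sys} has a unique $T$--periodic solution near $v_0$, and this solution is asymptotically stable.} Circuits with piecewise linear elements and oscillators with one-sided springs lead to functions $g$ that are only Lipschitz. The study of this case goes back to Mitropol'skii; its history and applications are described in \cite{blm}. Buic\u{a} and Daniilidis \cite{bd} obtained asymptotic stability under additional restrictions on $g$ and on the eigenvectors of $g_0'(v_0)$. The general result is due to Buic\u{a}, Llibre and Makarenkov \cite[Theorem~2.1]{blm}.

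Their proof studies the Poincar\'e map $I+\eps g_\eps$ of \eqref{sys}. Its main step is \cite[Lemma~2.2]{blm}, where continuous dependence on the data and Gronwall's lemma are used to show first that $g_\eps$ is uniformly Lipschitz, and then that $g_\eps-g_0$ has a small Lipschitz constant. A second lemma estimates $I+\eps g_0$. Existence then comes from Brouwer's theorem, and stability from a lemma of Krasnosel'skii \cite[Lemma~9.2]{kra}. The other accounts known to us, \cite{blm2} and \cite{mak}, follow the same route.

Replacing Brouwer's theorem by Banach's would leave the main step of that proof in place. The step is needed because the oscillating part of a solution depends on its initial value, whereas the key hypothesis, (ii) below, keeps the oscillating part fixed. We remove the step by treating the two as independent unknowns $v$ and $\sqrt\eps\,u$. The hypothesis then applies as it stands and gives one partial Lipschitz constant of the resulting map. The other three are $O(\sqrt\eps)$. Stability requires no new estimate: it follows from the contraction inequality, written for an arbitrary solution and the periodic one. The only facts we quote in the proof are Banach's contraction principle and uniqueness for Lipschitz initial value problems.

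Several ingredients are borrowed. Splitting a periodic problem into a constant and an oscillating part is the Lyapunov--Schmidt, or Cesari--Hale, method \cite{hale}, and our map is a rescaled variant of Mawhin's fixed point operator \cite{maw}. Recently Mawhin and Novoa \cite{mn} combined such a splitting with the contraction principle to get existence and local uniqueness for abstract equations. They assume that the averaged part is $C^1$ and do not treat stability. The use of a fixed step $\alpha$ in place of $\eps$, and of a convex combination to return to $\eps$, is taken from \cite[Lemma~2.3 and the proof of Theorem~2.1]{blm}. What we have not found in the literature is the derivation of the whole theorem, stability included, from the contraction property of this operator.

Section~2 proves the theorem and deduces its piecewise differentiable version. Section~3 checks the hypotheses for the nonsmooth van der Pol oscillator.

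\section{Main results}

Let $\Omega\subset\R^k$ be open, and let $g\in C^0(\R\times\Omega\times[0,1],\R^k)$ be $T$--periodic in its first argument. We write $B_\delta(v)$ for the closed ball of radius $\delta$ about $v$. The space $C=C^0([0,T],\R^k)$ carries the maximum norm.

\begin{theorem}[{\cite[Theorem~2.1]{blm}}]\label{main}
Suppose that $g$ and $v_0\in\Omega$ have the following properties.
\begin{itemize}
\item[\rm(i)] There is $L>0$ such that all the maps $g(t,\cdot,\eps)$ are $L$--Lipschitz on $\Omega$.
\item[\rm(ii)] To each $\gamma>0$ there corresponds $\delta>0$ such that the map
\[
v\mapsto\int_0^T g(\tau,v+u(\tau),\eps)\,d\tau-g_0(v)
\]
is $\gamma$--Lipschitz on $B_\delta(v_0)$ whenever $u\in C$, $\|u\|\le\delta$ and $\eps\in[0,\delta]$.
\item[\rm(iii)] $g_0(v_0)=0$.
\item[\rm(iv)] For some $\alpha,\delta_0>0$ and $q\in[0,1)$, the map $I+\alpha g_0$ is $q$--Lipschitz on $B_{\delta_0}(v_0)$ with respect to some norm $\|\cdot\|_0$ on $\R^k$.
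\end{itemize}
Then there is $\delta_1>0$ such that, for each $\eps\in(0,\delta_1]$, system \eqref{sys} has an asymptotically stable $T$--periodic solution $x_\eps$, and no other $T$--periodic solution starts in $B_{\delta_1}(v_0)$. Furthermore $x_\eps(0)\to v_0$ as $\eps\to0$. In particular, for all small $\eps>0$ exactly one $T$--periodic solution starts in $B_{\delta_1}(v_0)$.
\end{theorem}

The wording of the conclusion corrects a slip in \cite{blm}; see Remark~\ref{slip}.

All norms on $\R^k$ are equivalent, so a change of norm affects only the values of $L,\delta,\delta_0$ and $\delta_1$. For the proof we may therefore assume that $\|\cdot\|=\|\cdot\|_0$ and, after a translation, that $v_0=0$. We give $\R^k\times C$ the norm $\max\{\|v\|,\|u\|\}$ and define $\Phi_\eps=(V_\eps,U_\eps)$ near its origin by
\begin{align*}
V_\eps(v,u)&=v+\alpha\int_0^T g\bigl(\tau,v+\sqrt\eps\,u(\tau),\eps\bigr)\,d\tau,\\
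U_\eps(v,u)(t)&=\sqrt\eps\int_0^t g\bigl(\tau,v+\sqrt\eps\,u(\tau),\eps\bigr)\,d\tau .
\end{align*}
If $u=U_\eps(v,u)$, then $x=v+\sqrt\eps\,u$ is the solution of \eqref{sys} on $[0,T]$ with $x(0)=v$, which is unique by (i). In that case
\begin{equation}\label{convex}
x(T)=\Bigl(1-\frac\eps\alpha\Bigr)v+\frac\eps\alpha\,V_\eps(v,u).
\end{equation}
Also, by (iii) and the continuity of $g$,
\begin{equation}\label{centre}
\Phi_\eps(0,0)\to(\alpha g_0(0),0)=(0,0)\qquad\text{as }\eps\to0 .
\end{equation}

\begin{lemma}\label{contr}
Fix $\theta\in(q,1)$. There is $\delta\in(0,1]$ such that, for all small $\eps>0$, the map $\Phi_\eps$ is a $\theta$--contraction of the ball $X=\{(v,u):\|v\|\le\delta,\ \|u\|\le\delta\}$ into itself.
\end{lemma}

\begin{proof}
Choose $\gamma>0$ with $q+\alpha\gamma<\theta$. Take $\delta$ from (ii), so small that $\delta\le\min\{\delta_0,1\}$ and $B_{2\delta}(0)\subset\Omega$, and let $\eps\le\delta$. The map $V_\eps(\cdot,u)$ is $I+\alpha g_0$ plus $\alpha$ times the map in (ii), taken with $\sqrt\eps\,u$. So (ii) and (iv) give the first of the following Lipschitz constants on $X$, and (i) gives the other three:
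\[
\begin{array}{c|cc}
 & \text{in } v & \text{in } u\\ \hline
V_\eps & q+\alpha\gamma & \alpha\sqrt\eps\,LT\\
U_\eps & \sqrt\eps\,LT & \eps LT
\end{array}
\]
For small $\eps$ the sum of each row is at most $\theta$, so $\Phi_\eps$ is $\theta$--Lipschitz. Hence on $X$ we have $\|\Phi_\eps(v,u)\|\le\theta\delta+\|\Phi_\eps(0,0)\|$, which is at most $\delta$ for small $\eps$ by \eqref{centre}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
For small $\eps$, Lemma~\ref{contr} and Banach's principle give a fixed point $(v_\eps,u_\eps)\in X$ of $\Phi_\eps$. By \eqref{convex}, the solution $x_\eps=v_\eps+\sqrt\eps\,u_\eps$ satisfies $x_\eps(T)=v_\eps=x_\eps(0)$, so it extends to a $T$--periodic solution. Moreover $(1-\theta)\|(v_\eps,u_\eps)\|\le\|\Phi_\eps(0,0)\|$, so $v_\eps\to0$ by \eqref{centre}. Choose $\delta_1\le\min\{\delta,\alpha\}$ such that the lemma applies and $\|v_\eps\|\le\delta/2$ for all $\eps\in(0,\delta_1]$, and fix such an $\eps$.

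Let $v\in B_\delta(0)$. By the lemma, $U_\eps(v,\cdot)$ is a contraction of $\{\|u\|\le\delta\}$ into itself. Let $u$ be its fixed point, so that $x=v+\sqrt\eps\,u$ is the solution starting at $v$. The contraction inequality for the points $(v,u)$ and $(v_\eps,u_\eps)$ reads
\[
\max\bigl\{\|V_\eps(v,u)-v_\eps\|,\ \|u-u_\eps\|\bigr\}\le\theta\max\bigl\{\|v-v_\eps\|,\ \|u-u_\eps\|\bigr\}.
\]
Since $\theta<1$, this forces $\|u-u_\eps\|\le\|v-v_\eps\|$, and then $\|V_\eps(v,u)-v_\eps\|\le\theta\|v-v_\eps\|$. Using \eqref{convex} and putting $c=(1-\theta)/\alpha$, we obtain
\begin{equation}\label{step}
\max_{t\in[0,T]}\|x(t)-x_\eps(t)\|\le2\|v-v_\eps\|,\qquad
\|x(T)-v_\eps\|\le(1-c\eps)\|v-v_\eps\|.
\end{equation}
If $x$ is $T$--periodic, the second inequality gives $v=v_\eps$, which proves uniqueness. The same inequality shows that $v\mapsto x(T)$ maps the ball $B_{\delta/2}(v_\eps)\subset B_\delta(0)$ into itself. For $v$ in this ball we can therefore apply \eqref{step} period after period, and we get
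\begin{equation}\label{rate}
\|x(t)-x_\eps(t)\|\le2(1-c\eps)^n\|v-v_\eps\|,\qquad t\in[nT,(n+1)T],\quad n=0,1,\dots
\end{equation}
Thus $x_\eps$ is asymptotically stable.
\end{proof}

\begin{remark}\label{slip}
As printed, \cite[Theorem~2.1]{blm} also places $x_\eps(0)$ in $B_{\delta_1}(v_0)$ for \emph{every} $\eps\in(0,\delta_1]$, with the same $\delta_1$ in both roles. This cannot be taken literally. The scalar function $g(t,x,\eps)=2\eps-x$ satisfies (i)--(iv) with $v_0=0$, $\alpha=1/T$ and $q=0$. The only periodic solution is $x\equiv2\eps$, and for $\eps=\delta_1$ it lies outside $B_{\delta_1}(0)$. The inclusion holds for $\eps$ below a second threshold, which is also what the proof in \cite{blm} provides. Every other part of the printed statement is contained in Theorem~\ref{main}.
\end{remark}

\begin{remark}
The proof gives somewhat more than was stated. By \eqref{rate} the stability is exponential, on a ball whose radius does not depend on $\eps$. Hypothesis (ii) is needed for only one value $\gamma<(1-q)/\alpha$, measured in the norm $\|\cdot\|_0$. Finally, $\R^k$ may be replaced by any Banach space, provided that $\|\cdot\|_0$ is equivalent to its norm.
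\end{remark}

The form of the result used in applications replaces (ii) and (iv) by conditions on derivatives. We include its deduction for completeness; the argument is that of \cite[Lemmas~2.6 and~2.7]{blm}, condensed.

\begin{theorem}[{\cite[Theorem~2.5]{blm}}]\label{pw}
The conclusion of Theorem~\ref{main} holds under {\rm(i)}, {\rm(iii)} and the following two conditions.
\begin{itemize}
\item[\rm(v)] To each $\eta>0$ there correspond $r>0$ and a set $M\subset[0,T]$ of Lebesgue measure less than $\eta$ such that $g'_v(t,v,\eps)$ exists and satisfies $\|g'_v(t,v,\eps)-g'_v(t,v_0,0)\|\le\eta$ whenever $t\in[0,T]\setminus M$, $v\in B_r(v_0)$ and $\eps\in[0,r]$.
\item[\rm(vi)] The function $g_0$ is $C^1$ near $v_0$, and the spectrum of $g_0'(v_0)$ lies in the open left half-plane.
\end{itemize}
\end{theorem}

\begin{proof}
Let $\delta=r/2$, $\|u\|\le\delta$ and $\eps\in[0,\delta]$. On $B_\delta(v_0)$ the map $v\mapsto g(t,v+u(t),\eps)-g(t,v,0)$ is $2L$--Lipschitz for every $t$, by (i). For $t\notin M$ it is $2\eta$--Lipschitz, by (v) and the mean value inequality. Integration in $t$ gives (ii) with $\gamma=2(L+T)\eta$.

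By (vi), for small $\alpha>0$ the matrix $S=I+\alpha g_0'(v_0)$ has spectral radius less than some $\rho<1$. Then $\|\xi\|_0=\sup_{n\ge0}\rho^{-n}\|S^n\xi\|$ is a norm for which $\|S\|_0\le\rho$. By continuity, $\|I+\alpha g_0'(v)\|_0\le(1+\rho)/2$ on a ball about $v_0$, and the mean value inequality gives (iv). Now apply Theorem~\ref{main}.
\end{proof}

\section{Application to the nonsmooth van der Pol oscillator}

As an illustration we recover the stability conditions found in \cite[Section~3]{blm} for
\begin{equation}\label{vdp}
\ddot y+\eps(|y|-1)\dot y+(1+a\eps)y=\eps\lambda\sin t .
\end{equation}
Put $e(t)=(\cos t,\sin t)$ and $x=ye+\dot y\dot e$. Then \eqref{vdp} becomes \eqref{sys} with $T=2\pi$ and
\[
g(t,x)=\Bigl[\lambda\sin t-a\langle x,e\rangle-\bigl(|\langle x,e\rangle|-1\bigr)\langle x,\dot e\rangle\Bigr]\dot e .
\]
Condition (i) holds on every bounded $\Omega$. Condition (v) holds at every $v_0\ne0$. Indeed, $\langle v_0,e(t)\rangle$ has finitely many zeros in $[0,2\pi]$. Let $M$ be a relatively open neighborhood of them, of measure less than $\eta$. For small $r$, the function $\langle v,e(t)\rangle$ does not vanish on the compact set $([0,2\pi]\setminus M)\times B_r(v_0)$. Hence $g'_v$ exists and is uniformly continuous there, and (v) follows on decreasing $r$.

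With $|v|$ the Euclidean norm of $v=(v_1,v_2)$, integration gives
\[
g_0(v)=\Bigl(\pi-\frac43|v|\Bigr)v+\pi a\,(v_2,-v_1)-(\pi\lambda,0).
\]
Let $v_0$ be a zero of $g_0$ with amplitude $A=|v_0|>0$. Then
\[
A^2\Bigl(a^2+\Bigl(1-\frac{4A}{3\pi}\Bigr)^2\Bigr)=\lambda^2 .
\]
The matrix $g_0'(v_0)$ has trace $2\pi-4A$ and determinant $\pi^2a^2+(\pi-\frac43A)(\pi-\frac83A)$. So (vi) holds exactly when
\[
A>\frac\pi2\qquad\text{and}\qquad \pi^2(1+a^2)-4\pi A+\frac{32}{9}A^2>0 .
\]
Under these conditions, Theorem~\ref{pw} shows that for small $\eps>0$ equation \eqref{vdp} has a unique $2\pi$--periodic solution with $(y(0),\dot y(0))$ near $v_0$. By \eqref{rate}, this solution is exponentially stable.

\begin{thebibliography}{9}

\bibitem{bog} N.~N. Bogolyubov, \emph{On Some Statistical Methods in Mathematical Physics}, Akad. Nauk Ukrainskoi SSR, 1945 (in Russian).

\bibitem{bd} A.~Buic\u{a} and A.~Daniilidis, \emph{Stability of periodic solutions for Lipschitz systems obtained via the averaging method}, Proc. Amer. Math. Soc., 135 (2007), pp.~3317--3327.

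\bibitem{blm} A.~Buic\u{a}, J.~Llibre and O.~Makarenkov, \emph{Asymptotic stability of periodic solutions for nonsmooth differential equations with application to the nonsmooth van der Pol oscillator}, SIAM J. Math. Anal., 40 (2009), pp.~2478--2495. Statements and numbering are cited from arXiv:0709.4462.

\bibitem{blm2} A.~Buic\u{a}, J.~Llibre and O.~Makarenkov, \emph{On Mitropol'skii Yu.A.'s theorem on periodic solutions of systems of nonlinear differential equations with non-differentiable right-hand-sides}, arXiv:0803.1008, 2008.

\bibitem{hale} J.~K. Hale, \emph{Oscillations in Nonlinear Systems}, McGraw-Hill, New York, 1963.

\bibitem{kra} M.~A. Krasnosel'skii, \emph{The Operator of Translation along the Trajectories of Differential Equations}, Transl. Math. Monogr. 19, Amer. Math. Soc., Providence, RI, 1968.

\bibitem{mak} O.~Makarenkov, \emph{Domain of attraction of asymptotically stable periodic solutions obtained via averaging principle}, arXiv:0710.0062, 2007.

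\bibitem{maw} J.~Mawhin, \emph{Topological Degree Methods in Nonlinear Boundary Value Problems}, CBMS Regional Conf. Ser. in Math. 40, Amer. Math. Soc., Providence, RI, 1979.

\bibitem{mn} J.~Mawhin and J.~Novoa, \emph{An abstract averaging method for quasilinear equations}, arXiv:2610.02155, 2026.

\end{thebibliography}

\end{document}
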